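\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{applications}[theorem]{Applications}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\sca}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\Rf}{Ref}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Reflexivity Criteria for w*-Semicrossed Products}
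\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The w*-semicrossed product $\bbZ_+\overline{\times}_\beta\A$ is known to be reflexive when $\A$ is reflexive and $\beta$ is unitarily implemented. We weaken both hypotheses. Unitary implementation can be replaced by the existence of enough injective intertwiners on invariant subspaces, and for implemented $\beta$ it suffices that $\A=\A''\cap\Rf(\A)$. When $\A$ is finite dimensional we give a necessary and sufficient condition, valid for every $\beta$. For isometric $\beta$ it says that each eigenspace of $\beta$ is integrally closed. Finally, we construct a reflexive algebra with a completely isometric automorphism whose w*-semicrossed product is not reflexive.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\A\subseteq\B(H_0)$ be a unital w*-closed algebra and let $\beta$ be a unital, contractive, w*-continuous endomorphism of $\A$. On $H=H_0\otimes\ell^2(\bbZ_+)$ consider the operators $\pi(b)=\diag(b,\beta(b),\beta^2(b),\dots)$ and $V=1\otimes v$, where $v$ is the unilateral shift. The operators $V^m\pi(b)$ span an algebra $\cP$, whose w*-closure
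\[
 \fA=\bbZ_+\overline{\times}_\beta\A
\]
is the \emph{w*-semicrossed product} of Kakariadis \cite{Kak}. For $\beta=\mathrm{id}$ it is $\A\overline{\otimes}\T$, where $\T$ denotes the analytic Toeplitz algebra. We write $[X]$ for the closed linear span of $X$. For a space $\cS$ of operators, $\Rf(\cS)$ is the set of operators $T$ such that $T\xi\in[\cS\xi]$ for all $\xi$, and $\cS$ is \emph{reflexive} when $\cS=\Rf(\cS)$.

Sarason \cite{Sar} proved that $\T$ is reflexive, and Ptak \cite{Pta} that $\A\overline{\otimes}\T$ is reflexive when $\A$ is (see \cite{AKT} for subspaces). The main theorem of \cite{Kak} states that $\fA$ is reflexive if $\A$ is reflexive and $\beta$ is unitarily implemented. Bickerton and Kakariadis \cite{BK} allowed implementation by an invertible row operator with uniformly bounded iterates. For rows of length at least two they obtained hyper-reflexivity, while for length one they still assume that $\A$ is reflexive. Together with the work of Helmer \cite{Hel}, this covers all separably acting factors. Here we ask what the two hypotheses of \cite{Kak} should be replaced with, for algebras that need not be selfadjoint.

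In section 1 we weaken both of them (theorem \ref{main1}). The endomorphism need only be \emph{locally spatial}. This holds, for instance, when $\beta$ is the restriction of a normal *-endomorphism of any von Neumann algebra containing $\A$. Moreover, for implemented $\beta$ the algebra $\A$ need not be reflexive: the bicommutant property is enough, and so is a condition weaker than either of the two.

In section 2 we solve the problem for finite dimensional $\A$, with no assumption on $\beta$ or $H_0$. Theorem \ref{main2} describes $\Rf(\fA)$ in purely algebraic terms, and theorem \ref{main3} makes the description explicit for diagonalizable $\beta$. In particular, if $\beta$ is isometric, then $\fA$ is reflexive if and only if each eigenspace $\cS$ of $\beta$ contains every operator $t$ which satisfies, for some constant $C$,
\[
 |\sca{tx,y}|\leq C\sup\{|\sca{sx,y}|: s\in\cS,\ \|s\|\leq1\},\qquad x,y\in H_0 .
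\]

One might hope that no hypothesis on $\beta$ is needed once $\A$ is reflexive. Examples in section 2 refute this, even for the $3\times3$ triangular matrices. In the last section we show that it also fails for completely isometric automorphisms (theorem \ref{main4}), although it holds for such automorphisms when $\dim H_0<\infty$. For infinite dimensional $\A$ we do not obtain a necessary and sufficient condition.

\medskip

We identify $H$ with the Hardy space $H^2(H_0)$ of functions $\xi(z)=\sum\xi_nz^n$ on the unit disc $\bbD$, so that $V$ is multiplication by $z$. Then $[\fA\xi]$ is the closed $V$-invariant subspace generated by $\pi(\A)\xi$. A bounded sequence $t=(t_n)_{n\geq0}$ in $\B(H_0)$ defines the diagonal operator $D_t\xi=\sum t_n\xi_nz^n$, and we call the operators $V^mD_t$, $m\geq0$, \emph{homogeneous}. Three facts will be used throughout.
\begin{itemize}
\item[(F1)] $\Rf(\fA)$ is the w*-closed span of its homogeneous elements.
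\item[(F2)] $V^mD_t\in\fA$ if and only if $t_0\in\A$ and $t_n=\beta^n(t_0)$ for all $n$.
\item[(F3)] If $V^mD_t\in\Rf(\fA)$, then $t_nx\in[\beta^n(\A)x]$ for all $x\in H_0$.
\end{itemize}
The first follows from Fej\'er's theorem, because $\Rf(\fA)$ is a w*-closed space of lower triangular operators which is invariant under the rotations of the disc. For this and for (F2) see \cite[proposition 2.2, remark 2.3]{Kak}. For (F3), apply $V^mD_t$ to $z^nx$ and read off the coefficient of $z^{m+n}$.

\section{Locally spatial endomorphisms}

\begin{definition}
A \emph{$\beta$-intertwiner} is a bounded injective operator $Z:K\to H_0$, defined on a closed $\beta(\A)$-invariant subspace $K\subseteq H_0$, such that
\[
 Z\beta(b)x=bZx,\qquad b\in\A,\ x\in K.
\]
We call $\beta$ \emph{locally spatial} if no nonzero element of $\A$ vanishes on the domains of all $\beta$-intertwiners.
\end{definition}

By a \emph{module map} we mean a bounded operator $Y:L\to H_0$, defined on a closed $\A$-invariant subspace $L$, such that $Yb=bY$ on $L$ for all $b\in\A$. Let $\A^\flat$ be the set of $t\in\Rf(\A)$ such that $Yt=tY$ on $L$ for every module map. Clearly
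\[
 \A\subseteq\A^\flat\subseteq\A''\cap\Rf(\A).
\]

The subspace used in the next lemma is an operator version of the space of functions vanishing at a point of $\bbD$. Point evaluations drive the proofs in \cite{Sar,Kak}, and evaluation at intertwiners is an idea of Muhly and Solel \cite{MS}.

\begin{lemma}\label{intertwine}
Let $V^mD_t\in\Rf(\fA)$ and let $Z:K\to H_0$ be a $\beta$-intertwiner. Then $t_{n+1}K\subseteq K$ and $Zt_{n+1}=t_nZ$ on $K$, for every $n\geq0$.
\end{lemma}

\begin{proof}
The inclusion follows from (F3). After rescaling, assume that $\|Z\|<1$. Define $J:H^2(K)\to H$ by $(Jg)(z)=zg(z)-Zg(z)$. Since $\|Jg\|\geq(1-\|Z\|)\|g\|$, the range $N$ of $J$ is closed, and it is $V$-invariant.

Fix $x\in K$ and put $\xi=J(z^nx)$. For $b\in\A$ we have
\[
 \pi(b)\xi=z^{n+1}\beta^{n+1}(b)x-z^n\beta^n(b)Zx=J\big(z^n\beta^{n+1}(b)x\big),
\]
so $[\fA\xi]\subseteq N$. With $k=m+n$ and $y=Zt_{n+1}x-t_nZx$, it follows that
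\[
 z^ky=V^mD_t\xi-J(z^kt_{n+1}x)\in N.
\]
Write $z^ky=Jg$ and set $g_{-1}=0$. Comparing coefficients gives $g_{j-1}=Zg_j$ for $j\neq k$. The equations with $j<k$ and the injectivity of $Z$ yield $g_{k-1}=0$. The equations with $j>k$ yield $\|g_k\|\leq\|Z\|^l\|g\|$ for all $l$, so $g_k=0$. Hence $y=g_{k-1}-Zg_k=0$.
\end{proof}

\begin{theorem}\label{main1}
Let $\beta$ be locally spatial. Then $\bbZ_+\overline{\times}_\beta\A$ is reflexive in each of the following cases:
\begin{enumerate}
\item[(i)] $\A$ is reflexive;
\item[(ii)] $\A=\A''\cap\Rf(\A)$, and the ranges of the $\beta$-intertwiners span a dense subspace of $H_0$;
\item[(iii)] $\A=\A^\flat$, and some $\beta$-intertwiner has range $H_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $V^mD_t\in\Rf(\fA)$. We first show that $t_n\in\A$ for all $n$. By (F3) we have $t_n\in\Rf(\A)$, which settles case (i).

Let $Z:K\to H_0$ be a $\beta$-intertwiner and $Y:L\to H_0$ a module map. The subspace $K'=Z^{-1}(L)$ is closed and $\beta(\A)$-invariant. For $\lambda>\|Y\|$ the operator $Z'=(\lambda+Y)Z|_{K'}$ is injective, hence a $\beta$-intertwiner. Applying lemma \ref{intertwine} to $Z$ and $Z'$ we get
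\[
 t_nYZx=YZt_{n+1}x=Yt_nZx,\qquad x\in K'.
\]
Thus $t_nY=Yt_n$ on $L\cap ZK$. In case (ii) take $L=H_0$ and let $Z$ vary, to obtain $t_n\in\A''$. In case (iii) take $ZK=H_0$, to obtain $t_n\in\A^\flat$. So $t_n\in\A$ in all cases.

Now $\beta(t_n)$ is defined, and $Zt_{n+1}x=t_nZx=Z\beta(t_n)x$ for every $\beta$-intertwiner $Z$ and every $x$ in its domain. As $Z$ is injective, the element $t_{n+1}-\beta(t_n)$ of $\A$ vanishes on all these domains, so it is zero. The result follows from (F1) and (F2).
\end{proof}

\begin{remark}
The second part of \cite[theorem 2.9]{Kak} extends as well. Suppose that $\beta$ is locally spatial and that all w*-closed subspaces of $\A$ are reflexive. Then every w*-closed subspace $\cS\subseteq\fA$ which contains the Fourier coefficients of its elements is reflexive. Indeed, put $\cS_m=\{b\in\A:V^m\pi(b)\in\cS\}$. Any $T\in\Rf(\cS)$ lies in $\fA$, so its Fourier coefficients have the form $V^m\pi(b_m)$. Applying $T$ to constant functions gives $b_m\in\Rf(\cS_m)=\cS_m$, and so $T\in\cS$ by Fej\'er's theorem.
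\end{remark}

\begin{applications}\label{app1}
\textbf{A.} Let $\beta(b)=wbw^{-1}$ with $w$ invertible. Then $w^{-1}$ is a $\beta$-intertwiner, so \emph{$\fA$ is reflexive whenever $\A=\A^\flat$}. This includes all reflexive algebras and all commutants, for example the non-reflexive algebra generated by a Jordan block of size at least two. For unitary $w$, \cite[theorem 2.12]{Kak} says that $\fA=\fA''$ if and only if $\A=\A''$. Hence in that setting \emph{the bicommutant property of $\fA$ implies its reflexivity}.

Case (iii) also applies when $\beta(b)=\sum_iw_ibw_i'$, where $w_i'w_j=\delta_{ij}1$ and $\sum_iw_iw_i'=1$, as in \cite{BK}. Here the maps $w_i'|_{w_iH_0}$ are surjective $\beta$-intertwiners, and no bound on the iterates is needed.
\medskip

\textbf{B.} The condition $\A=\A^\flat$ is strictly weaker than $\A=\A''\cap\Rf(\A)$. Let $\A$ consist of the operators $\left[\begin{smallmatrix}\lambda&0\\ s&\mu\end{smallmatrix}\right]$ on $\ell^2\oplus\ell^2$, where $\lambda,\mu\in\bbC$ and $s$ is Toeplitz, that is, $v^*sv=s$. Then $\A'=\bbC1$. No nonzero rank one functional annihilates the Toeplitz operators, so $\Rf(\A)$ is obtained by letting $s$ be arbitrary. But $v^*\oplus v^*$ is a module map on $v\ell^2\oplus\ell^2$, and commuting with it forces $v^*sv=s$. Thus $\A^\flat=\A$.
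\medskip

\textbf{C.} Let $\beta$ be the restriction of a normal *-endomorphism $\alpha$ of a von Neumann algebra $\M$ with $\A\subseteq\M\subseteq\B(H_0)$. In the commutant of $\{b\oplus\alpha(b):b\in\M\}$ the projection $1\oplus0$ has central support $1$. By comparison theory, $0\oplus1$ is a sum of projections, each equivalent to a subprojection of $1\oplus0$. The corresponding partial isometries, restricted to their initial spaces, are $\beta$-intertwiners whose domains span $H_0$. So \emph{$\fA$ is reflexive whenever $\A$ is}. If $\alpha$ is injective, the roles of the two projections can be exchanged, and $\A=\A''\cap\Rf(\A)$ suffices.
\medskip

\textbf{D.} Let $\dim H_0<\infty$ and let $\beta$ be a completely isometric automorphism. The C*-envelope of $\A$ \cite{Ham} is a quotient of $C^*(\A)$, so it has the form $C^*(\A)e$ for a central projection $e$. The map $b\mapsto be$ is injective on $\A$, and $be\mapsto\beta(b)e$ extends to a *-automorphism of the envelope. By the argument in C, there are $\beta$-intertwiners whose domains span $eH_0$. Hence $\beta$ is locally spatial, and $\fA$ is reflexive whenever $\A$ is.
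\end{applications}

\section{The finite dimensional case}

We write $H_0[z]$ for the space of polynomials with coefficients in $H_0$. The space $H_0$ may have any dimension.

Let $M\neq0$ be a closed $V$-invariant subspace of $H$ generated by finitely many vectors. By the Beurling--Lax--Halmos theorem \cite[chapter 3]{RR},
\[
 M=\Theta H^2(\bbC^r),\qquad r=\dim(M\ominus VM)<\infty,
\]
where $\Theta:\bbD\to\B(\bbC^r,H_0)$ is bounded and analytic, with isometric radial limits almost everywhere. Let $B$ be the adjoint of one such limit. Then $\det(B\Theta)\not\equiv0$, so $\Theta^{\#}=(B\Theta)^{-1}B$ is a meromorphic left inverse of $\Theta$ on $\bbD$.

\begin{lemma}\label{divide}
Let $M$ be a finitely generated closed $V$-invariant subspace and let $f\in H$. Suppose that $uf\in M$ for some scalar polynomial $u\neq0$, and that for all $a\in\bbD$ and $k\geq1$ there is $h\in M$ with $f-h=O((z-a)^k)$. Then $f\in M$.
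\end{lemma}

\begin{proof}
We may assume that $M\neq0$. If $|a|\geq1$, the functions $(z-a)/(z-\rho a)$ tend to $1$ boundedly almost everywhere on the circle as $\rho\downarrow1$. So for $h\in H$, the relation $(z-a)h\in M$ implies $h\in M$. Hence we may assume that all zeros of $u$ lie in $\bbD$.

Write $uf=\Theta g_0$ and put $g=g_0/u$, so that $f=\Theta g$. Given $a\in\bbD$, choose $h=\Theta g_1$ as in the statement. If $k$ is large, then $g-g_1=\Theta^{\#}(f-h)$ is analytic at $a$. Thus $g$ has no poles in $\bbD$. Since $|u|$ is bounded below near the circle, $g\in H^2(\bbC^r)$.
\end{proof}

\begin{definition}
Let $\cS\subseteq\B(H_0)$ be the span of $s_1,\dots,s_d$. We denote by $\Dom(\cS)$ the space of all $t\in\B(H_0)$ for which there is a constant $C$ such that
\begin{equation}\label{dom}
 |\sca{tx,y}|\leq C\max_i|\sca{s_ix,y}|,\qquad x,y\in H_0.
\end{equation}
We call $\cS$ \emph{integrally closed} if $\cS=\Dom(\cS)$.
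\end{definition}

Note that $\cS\subseteq\Dom(\cS)\subseteq\Rf(\cS)$. To explain the name, view matrices as bilinear forms and consider the ideal of polynomials generated by $\cS$. Then $\Rf(\cS)$ is the bilinear part of its radical, and $\Dom(\cS)$ is the bilinear part of its integral closure. For matrices, the equivalence of (a) and (c) below is a case of the arc criterion of Lejeune-Jalabert and Teissier \cite{LT}.

\begin{lemma}\label{arcs}
For $\cS$ as above and $t\in\B(H_0)$, the following are equivalent:
\begin{enumerate}
\item[(a)] $t\in\Dom(\cS)$;
\item[(b)] for every $\xi\in H$, the function $t\xi$ lies in the closed $V$-invariant subspace generated by $\cS\xi$;
\item[(c)] $t\xi\in\sum_i\bbC[z]s_i\xi+z^kH_0[z]$ for all $\xi\in H_0[z]$ and $k\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). If $\cS\xi=0$, then $t\xi=0$. Otherwise write the subspace as $\Theta H^2(\bbC^r)$, let $s_i\xi=\Theta g_i$ and put $\gamma(z)=\max_i\|g_i(z)\|$. By \eqref{dom},
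\[
 |\sca{t\xi(z),y}|\leq C\gamma(z)\|\Theta(z)^*y\|,\qquad z\in\bbD,\ y\in H_0.
\]
Hence there is $g(z)\in\bbC^r$ with $\Theta(z)g(z)=t\xi(z)$ and $\|g(z)\|\leq C\gamma(z)$. Off a discrete set $g$ equals $\Theta^{\#}t\xi$, which is analytic. The bound shows that the singularities are removable and that the resulting function is in $H^2(\bbC^r)$.

(b)$\Rightarrow$(c). Truncation modulo $z^k$ is continuous on $H$, and it maps $\sum_i\bbC[z]s_i\xi$ onto a finite dimensional, hence closed, subspace.

(c)$\Rightarrow$(a). First we prove \eqref{dom} for $x,y$ in a finite dimensional subspace $F$, with $C$ depending on $F$. If this fails, then by compactness of the unit sphere the closure of
\[
 U=\Big\{(x,y,\rho)\in F\times F\times\bbR:\ \rho>0,\ \sum_i|\sca{s_ix,y}|^2<\rho^2|\sca{tx,y}|^2\Big\}
\]
contains a point with $\rho=0$. The curve selection lemma \cite[lemma 3.1]{Mil} says that if a set is defined by finitely many strict real polynomial inequalities, then each point of its closure is the initial point of a real analytic arc whose other points lie in the set. So there is an analytic arc $(x(\theta),y(\theta),\rho(\theta))$, $0\leq\theta<\varepsilon$, which lies in $U$ for $\theta>0$ and has $\rho(0)=0$.

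The function $\sca{tx(\theta),y(\theta)}$ has some finite order $k-1$ at $0$, and every $\sca{s_ix(\theta),y(\theta)}$ is $O(\theta^k)$. Applying (c) to the Taylor polynomial of $x$ of degree $k-1$, we find polynomials $p_i$ with
\[
 tx(\theta)=\sum_ip_i(\theta)s_ix(\theta)+O(\theta^k).
\]
Then $\sca{tx(\theta),y(\theta)}=O(\theta^k)$, a contradiction.

To pass to $H_0$, put
\[
 \Phi(x,y)=(\sca{tx,y},\sca{s_1x,y},\dots,\sca{s_dx,y})\in\bbC^{d+1},
\]
and let $X_F$ be the Euclidean closure of $\Phi(F\times F)$. The map $\Phi$ is polynomial in the coordinates of $x$ and $\bar y$. The image of a complex polynomial map has the same Euclidean and Zariski closures \cite[\S2C]{Mum}, so $X_F$ is an irreducible variety. Choose $F$ with $\dim X_F$ maximal. Then $X_{F'}=X_F$ for all finite dimensional $F'\supseteq F$, and so $\Phi(H_0\times H_0)\subseteq X_F$. By continuity, the constant for $F$ works on all of $H_0$.
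\end{proof}

For the rest of this section \emph{$\A$ is finite dimensional}. Let $p(\lambda)=\sum_lp_l\lambda^l$ be the minimal polynomial of the linear map $\beta$, let $Q$ be its set of roots, and let $\nu_q$ be the multiplicity of $q\in Q$. Since $\beta$ is contractive, $|q|\leq1$, and $\nu_q=1$ when $|q|=1$. Write $\A=\bigoplus_{q\in Q}\A_q$ for the decomposition into generalized eigenspaces.

A sequence $t$ of operators satisfying
\begin{equation}\label{rec}
 \sum_lp_lt_{n+l}=0,\qquad n\geq0,
\end{equation}
decomposes uniquely as $t=\sum_{q\in Q}t^q$. Here, for $q\neq0$, $t^q_n$ is $q^n$ times a polynomial in $n$ of degree less than $\nu_q$, while $t^0_n=0$ for $n\geq\nu_0$. Each $t^q$ is bounded, and there are operators $c_{q,j}\in\B(H_0)$ such that
\begin{equation}\label{jets}
 (D_{t^q}\xi)(z)=\sum_{j<\nu_q}z^jc_{q,j}\,\xi^{(j)}(qz),\qquad\xi\in H.
\end{equation}
Consequently $D_{t^q}\xi$ is analytic for $|qz|<1$, and it is $O((z-a)^k)$ whenever $\xi$ vanishes to order $k+\nu_q$ at $qa$. For $t=(\beta^n(b))_n$ we have $D_{t^q}=\pi(b_q)$, where $b_q$ is the component of $b$ in $\A_q$.

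The next theorem reduces the problem to one about algebraic reflexivity, in the sense of \cite{Had}, of the algebra $\cP$ acting on $H_0[z]$.

\begin{theorem}\label{main2}
Let $\dim\A<\infty$. A homogeneous operator $T$ belongs to $\Rf(\bbZ_+\overline{\times}_\beta\A)$ if and only if
\begin{equation}\label{local}
 T\xi\in\cP\xi\qquad\text{for every }\xi\in H_0[z].
\end{equation}
Hence $\bbZ_+\overline{\times}_\beta\A$ is reflexive if and only if every homogeneous operator satisfying \eqref{local} lies in $\cP$.
\end{theorem}

\begin{proof}
Let $T=V^mD_t\in\Rf(\fA)$ and $\xi\in H_0[z]$. For $a\in\bbD$, Taylor expansion modulo $(z-a)^k$ is continuous on $H$ and maps $\cP\xi$ onto a finite dimensional space. Therefore
\[
 T\xi\in\cP\xi+(z-a)^kH_0[z],\qquad k\geq1.
\]
Applying this to the polynomials $\xi(cz)$, $c\neq0$, and using the homogeneity of $T$, we get the same relation for every $a\in\bbC$. Now $T\xi$ and $\cP\xi$ lie in $F[z]$ for some finite dimensional $F\subseteq H_0$. Projecting onto $F$, we see that the class of $T\xi$ in the finitely generated $\bbC[z]$-module $F[z]/\cP\xi$ is divisible by every $(z-a)^k$. By the structure theorem for such modules this class is zero, which is \eqref{local}.

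Conversely, assume that $T=V^mD_t$ satisfies \eqref{local}.

\emph{Step 1: $t$ satisfies \eqref{rec}.} Let $\xi=z^np(z)x$ with $x\in H_0$. Then $(\pi(b)\xi)(1)=\sum_lp_l\beta^{n+l}(b)x=0$ for all $b\in\A$. By \eqref{local}, $\sum_lp_lt_{n+l}x=(T\xi)(1)=0$.

\emph{Step 2: separating the components.} Let $q\in Q$, $\xi\in H$, $k\geq1$, and let $a\neq0$ satisfy $|qa|<1$. We claim that, near $a$,
\begin{equation}\label{sep}
 D_{t^q}\xi\in\operatorname{span}\big(\bbC[z]\,\pi(\A_q)\xi\big)+O((z-a)^k).
\end{equation}
The points $q'a$, $q'\in Q$, are distinct. Choose a polynomial $\xi'$ which agrees with $\xi$ at $qa$ and vanishes at the other points $q'a$, in each case to order $k+\deg p$. By \eqref{jets}, modulo $(z-a)^k$ we have $T\xi'\equiv z^mD_{t^q}\xi$ and $\pi(b)\xi'\equiv\pi(b_q)\xi$ for all $b\in\A$. Since $T\xi'\in\cP\xi'$ and $z^m$ is invertible modulo $(z-a)^k$, the claim follows.

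Now fix $\xi\in H$ and put $M=[\fA\xi]$.

\emph{Step 3: for each $q\in Q$ there is a polynomial $u_q\neq0$ such that $u_qD_{t^q}\xi\in M$.} Suppose first that $q\neq0$ and $\nu_q=1$; this covers all $q$ of modulus one. Then $t^q_n=q^nc_q$ for some operator $c_q$. For $\zeta\in H$ and $b\in\A_q$ we have
\[
 (D_{t^q}\zeta)(z)=c_q\zeta(qz),\qquad(\pi(b)\zeta)(z)=b\,\zeta(qz).
\]
Apply \eqref{sep} to all polynomials, with $a=1/2$. After an affine change of variable this is condition (c) of lemma \ref{arcs}. Hence
\begin{equation}\label{cq}
 c_q\in\Dom(\A_q).
\end{equation}
Condition (b) of that lemma, for the function $\xi(qz)$, gives $D_{t^q}\xi\in M$.

Suppose next that $|q|<1$, and choose $R>1$ with $|q|R<1$. The function $f=D_{t^q}\xi$ and the functions in $\pi(\A_q)\xi$ are analytic for $|z|<R$. Let $E(a)$ be the space of values at $a$ of the latter. By \eqref{sep}, $f(a)\in E(a)$ for $0<|a|<R$. Let $r$ be the largest dimension of $E(a)$ for these $a$. If $r=0$, then $f=0$.

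Otherwise choose $f_1,\dots,f_r\in\pi(\A_q)\xi$ and $y_1,\dots,y_r\in H_0$ such that $\delta(z)=\det[\sca{f_i(z),y_j}]$ is not identically zero. When $a\neq0$ and $\delta(a)\neq0$, the vectors $f_i(a)$ form a basis of $E(a)$. So Cramer's rule gives $\delta f=\sum_i\delta_if_i$, with $\delta_i$ analytic for $|z|<R$. Write $\delta=u_q\delta'$, where $u_q$ is a polynomial and $\delta'$ is analytic and has no zeros in $\overline{\bbD}$. Then $u_qf=\sum_i(\delta_i/\delta')f_i\in M$, because $M$ is invariant under $H^\infty$.

\emph{Step 4: $T\xi\in M$.} By step 3, $uT\xi\in M$ for $u=\prod_qu_q$. Given $a\in\bbD$ and $k\geq1$, choose a polynomial $\xi'$ which agrees with $\xi$ to order $k+\deg p$ at all the points $qa$, $q\in Q$. By \eqref{local} there is $X\in\cP$ with $T\xi'=X\xi'$, and by \eqref{jets},
\[
 T\xi-X\xi=(T-X)(\xi-\xi')=O((z-a)^k).
\]
Lemma \ref{divide} gives $T\xi\in M$. Thus $T\in\Rf(\fA)$.

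The last assertion follows from (F1) and (F2).
\end{proof}

If $\beta$ is isometric, all its eigenvalues have modulus one, so it is diagonalizable. The following theorem therefore covers all isometric automorphisms. We use the convention $0^0=1$.

\begin{theorem}\label{main3}
Let $\dim\A<\infty$ and let $\beta$ be diagonalizable. Then $V^mD_t$ belongs to $\Rf(\bbZ_+\overline{\times}_\beta\A)$ if and only if
\[
 t_n=\sum_{q\in Q}q^nc_q,\qquad n\geq0,
\]
where $c_q\in\Dom(\A_q)$ for $q\neq0$ and $c_0\in\Rf(\A_0)$. Consequently, $\bbZ_+\overline{\times}_\beta\A$ is reflexive if and only if $\ker\beta$ is reflexive and every other eigenspace of $\beta$ is integrally closed.
\end{theorem}

\begin{proof}
If $V^mD_t\in\Rf(\fA)$, then it satisfies \eqref{local}, so the steps above apply. Step 1 gives the form of $t$, and \eqref{cq} gives $c_q\in\Dom(\A_q)$ for $q\neq0$. If $0\in Q$, then \eqref{sep} with $q=0$, $k=1$ and $\xi=x$ constant gives $c_0x\in\A_0x$.

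Conversely, let $t$ have this form and let $\xi\in H$. For $q\neq0$ we have $c_q\xi(qz)\in[\fA\xi]$ by lemma \ref{arcs}. Also $c_0\xi(0)\in\A_0\xi(0)=\pi(\A_0)\xi$. Summing, we get $D_t\xi\in[\fA\xi]$, and hence $V^mD_t\xi\in[\fA\xi]$.

Finally, the $c_q$ are determined by $t$. So by (F2), $V^mD_t\in\fA$ if and only if $c_q\in\A_q$ for all $q$.
\end{proof}

\begin{applications}\label{app2}
\textbf{A.} If $\dim\A<\infty$, then \emph{$\A\overline{\otimes}\T$ is reflexive if and only if $\A$ is integrally closed}. This is the sharp form of Ptak's theorem for such algebras.
\medskip

\textbf{B.} Let $w=\diag(w_1,\dots,w_n)$ be a unitary matrix with distinct eigenvalues and let $\beta(b)=wbw^*$. Then $\fA$ is reflexive for \emph{every} $\beta$-invariant unital subalgebra $\A\subseteq M_n$. Indeed, $\A_q$ lies in the reflexive space spanned by the matrix units $e_{ij}$ with $w_i=qw_j$. There is at most one of these in each row and each column, so every functional on this space is a vector functional. Hence all its subspaces are reflexive.
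\medskip

\textbf{C.} Let $\A\subseteq M_4$ be the reflexive algebra of all block matrices $\left[\begin{smallmatrix}\lambda&0\\ x&\mu\end{smallmatrix}\right]$ with $\lambda,\mu\in\bbC$ and $x\in M_2$, and let $\beta$ transpose $x$. Since $x$ and its transpose have the same singular values, $\beta$ is an isometric automorphism. The fixed algebra $\A_1$ is given by symmetric $x$. No matrix of rank one is antisymmetric, so no nonzero rank one functional annihilates the symmetric matrices. By compactness, $\Dom(\A_1)$ contains the whole lower corner. Thus $\fA$ is not reflexive. Neither is $\A_1\overline{\otimes}\T$, so the hypothesis on $\A$ cannot be omitted from theorem \ref{main1}.
\medskip

\textbf{D.} Let $\A$ be the nest algebra of lower triangular $3\times3$ matrices, with the completely contractive endomorphism
\[
 \beta(b)=\begin{bmatrix}b_{11}&0&0\\0&b_{33}&0\\b_{21}&0&b_{22}\end{bmatrix}.
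\]
Let $t=(0,e_{31},0,0,\dots)$, so that $D_t\notin\fA$. For $\xi\in H$ we have
\[
 D_t\xi=ze_{31}\xi_1,\qquad\pi(e_{21})\xi=e_{21}\xi_0+ze_{31}\xi_1,\qquad\pi(e_{31})\xi=e_{31}\xi_0 .
\]
If the first coordinate of $\xi_0$ is zero, then $D_t\xi=\pi(e_{21})\xi$. Otherwise $D_t\xi$ is a multiple of $V\pi(e_{31})\xi$. So $\fA$ is not reflexive.
\end{applications}

\section{A completely isometric automorphism}

By application \ref{app1}.D, a completely isometric automorphism of a reflexive algebra of matrices has a reflexive w*-semicrossed product. We now show that this fails in infinite dimensions. We use the standard device of placing a subspace in the corner of an algebra; compare the non-reflexive direct sums of Larson and Wogen \cite{LW}.

Let $\R=\overline{\bigotimes}_{j\geq1}M_2$ be the hyperfinite II$_1$ factor, with trace $\tau$. Let $\F_k\cong M_{2^k}$ be the product of the first $k$ factors, and let $E_k:\R\to\F_k$ be the trace preserving conditional expectation. For $N\geq1$ define
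\[
 \sigma_N(x)=\bigoplus_{k\geq N}E_k(x)\otimes1\quad\text{acting on}\quad\bigoplus_{k\geq N}\bbC^{2^k}\otimes\bbC^2 .
\]
The vector functionals $x\mapsto\sca{(x\otimes1)g,h}$ on $\F_k$, for $g,h\in\bbC^{2^k}\otimes\bbC^2$, are exactly the maps $x\mapsto\tau(ax)$ where $a\in\F_k$ is a matrix of rank at most $2$. Moreover $\|a\|_1\leq\|g\|\|h\|$, where $\|a\|_1=\tau(|a|)$.

\begin{lemma}\label{martingale}
Each $\sigma_N$ is a unital, w*-continuous complete isometry with reflexive range.
\end{lemma}

\begin{proof}
The $E_k$ are unital, normal and completely contractive, and $E_k(x)\to x$ in the w*-topology. This proves everything except reflexivity.

Let $t\in\Rf(\sigma_N(\R))$. Then $t$ lies in the von Neumann algebra $\bigoplus_k\F_k\otimes1$, say $t=\bigoplus_kt_k\otimes1$. A rank one matrix $a\in\F_k$ has rank two in $\F_{k+1}$. So
\[
 \bigoplus_jx_j\otimes1\mapsto\tau(ax_k)-\tau(ax_{k+1})
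\]
is a vector functional on this von Neumann algebra. It annihilates $\sigma_N(\R)$, hence also $t$. Therefore $E_k(t_{k+1})=t_k$ for all $k\geq N$, and $t=\sigma_N(x)$ for any w*-cluster point $x$ of the bounded sequence $(t_k)$.
\end{proof}

Consider the unitary
\[
 u=\bigotimes_{j\geq1}\diag\big(1,\exp(2\pi i\,2^{-j})\big)\in\R,
\]
where the product converges in norm.

\begin{lemma}\label{rank}
For $k\geq1$ let $a_k,c_k\in\F_k$ be matrices of rank at most $2k$, such that $a=\sum a_k$ and $c=\sum c_k$ converge in $L^1(\R,\tau)$. If $au+c=0$, then $a=0$.
\end{lemma}

\begin{proof}
For $x\in L^1(\R,\tau)$ let $r(x)$ be the trace of the right support of $x$. Then $r(xu)=r(x)$, and $r(x)=2^{-k}\operatorname{rank}x$ for $x\in\F_k$. Also $r(\sum x_k)\leq\sum r(x_k)$ for convergent series, because the right support of the sum is dominated by the join of the right supports.

Let $a^{(N)},c^{(N)}\in\F_N$ be the $N$th partial sums, and put $\varepsilon_N=\sum_{k>N}2k\,2^{-k}$. Then $r(a-a^{(N)})\leq\varepsilon_N$, and the hypothesis gives
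\[
 r(a^{(N)}u+c^{(N)})\leq2\varepsilon_N .
\]
Write $u=u'\otimes u''$, where $u'\in\F_N$ and $u''$ is the product of the remaining factors. The distribution $\omega$ of $u''$ with respect to $\tau$ is the uniform measure on the arc $\{e^{2\pi i\theta}:0\leq\theta\leq2^{-N}\}$. In $\F_N\otimes W^*(u'')\cong L^\infty(\omega;\F_N)$, the element $a^{(N)}u+c^{(N)}$ is the function
\[
 \zeta\mapsto\zeta\,a^{(N)}u'+c^{(N)} .
\]
If $a^{(N)}u'$ has a nonzero minor of size $l$, then the same minor of this function is a polynomial in $\zeta$ of degree $l$, so it is nonzero $\omega$-almost everywhere. Hence $r(a^{(N)})\leq r(a^{(N)}u+c^{(N)})\leq2\varepsilon_N$. Thus $r(a)\leq3\varepsilon_N\to0$, and $a=0$.
\end{proof}

\begin{theorem}\label{main4}
There are a reflexive algebra $\A$ on a separable Hilbert space and a w*-continuous, completely isometric automorphism $\beta$ of $\A$ such that $\bbZ_+\overline{\times}_\beta\A$ is not reflexive.
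\end{theorem}

\begin{proof}
Put $\rho_0(x)=\sigma_1(ux)$, and $\rho_j=\sigma_{|j|}$ for $j\in\bbZ\setminus\{0\}$. Let $K_j$ be the space on which $\rho_j(\R)$ acts. Let $\C\subseteq M_2(\R)$ be the algebra of lower triangular matrices with scalar diagonal entries, and define homomorphisms
\[
 \theta_j:\C\to\B(K_j\oplus K_j),\qquad
 \theta_j\begin{bmatrix}\lambda&0\\x&\mu\end{bmatrix}=\begin{bmatrix}\lambda&0\\\rho_j(x)&\mu\end{bmatrix}.
\]
Each $\theta_j$ is a w*-continuous complete isometry, since it applies some $\sigma_N$ entrywise, after conjugation by $\diag(1,u)$ if $j=0$. Its range contains the two diagonal projections and has reflexive corners by lemma \ref{martingale}, so it is reflexive. Hence the direct sum
\[
 \A=\Big\{\bigoplus_{j\in\bbZ}\theta_j(d_j):(d_j)\in\ell^\infty(\bbZ,\C)\Big\}
\]
is reflexive. The map $\bigoplus_j\theta_j$ is a w*-continuous complete isometry of $\ell^\infty(\bbZ,\C)$ onto $\A$, hence a w*-homeomorphism by the Krein--\v{S}mulian theorem. Therefore
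\[
 \beta\Big(\bigoplus_j\theta_j(d_j)\Big)=\bigoplus_j\theta_j(d_{j+1})
\]
defines a w*-continuous, completely isometric automorphism of $\A$.

For $x\in\R$ let $b_x\in\A$ be given by $d_0=\left[\begin{smallmatrix}0&0\\x&0\end{smallmatrix}\right]$ and $d_j=0$ for $j\neq0$. Then $\beta^n(b_x)$ has the single entry $\rho_{-n}(x)$, in the corner of the summand with index $-n$. Let $t=(b_1,0,0,\dots)$. By (F2), $D_t\notin\fA$. We show that $D_t\in\Rf(\fA)$.

Let $\xi,\eta\in H$ with $\eta\perp\fA\xi$. Let $g_n$ be the first component of $\xi_n$ in $K_{-n}\oplus K_{-n}$, and let $h_n$ be the second component of $\eta_n$ there. Then
\[
 0=\sca{\pi(b_x)\xi,\eta}=\sca{\sigma_1(ux)g_0,h_0}+\sum_{n\geq1}\sca{\sigma_n(x)g_n,h_n},\qquad x\in\R.
\]
The first term equals $\tau(aux)$, where $a=\sum_ka_k$ and $a_k\in\F_k$ has rank at most $2$. Since $E_k$ occurs in $\sigma_n$ only for $n\leq k$, the remaining sum equals $\tau(cx)$, where $c=\sum_kc_k$ and $c_k\in\F_k$ has rank at most $2k$. All these series converge absolutely in $L^1(\R,\tau)$, by the Cauchy--Schwarz inequality. Hence $au+c=0$, and lemma \ref{rank} gives $a=0$. Therefore
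\[
 \sca{D_t\xi,\eta}=\sca{\sigma_1(u)g_0,h_0}=\tau(au)=0 .
\]
Thus $D_t\in\Rf(\fA)\setminus\fA$.
\end{proof}

\end{document}
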